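\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{Vol}}

\title{Mixed Hessian equations, G\aa rding cones and smooth solvability for a dense set of data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $(\chi+\ddb u)^m\wedge\omega_1\wedge\cdots\wedge\omega_{n-m}=\Phi$ on a compact K\"ahler manifold, where the $\omega_i$ are arbitrary K\"ahler forms. Xiao conjectured that it has a smooth solution under the evident necessary conditions. For all $n$ and $m$ we prove this after modifying $\Phi$, by an arbitrarily small mass, inside an arbitrarily thin neighborhood of a fixed null set. On Hermitian manifolds we prove that the data $(\chi,\Phi)$ admitting a smooth solution are open and dense in the uniform topology. The main ingredient is a uniform estimate for the linearization of a mixed discriminant on its G\aa rding cone. The conjecture for unmodified $\Phi$ is not settled here.
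\end{abstract}

\tableofcontents

\section{Introduction}
Let $X$ be a compact connected K\"ahler manifold of dimension $n$ and $\Phi$ a smooth volume form. For a real $(1,1)$-form $\chi$ write $\chi_u=\chi+\ddb u$. Yau's theorem \cite{Y} solves
\[\chi_u^n=\Phi\]
when $\chi$ is K\"ahler and the two sides have the same integral. Dinew and Ko\l odziej \cite{DK}, using the second order estimate of Hou, Ma and Wu \cite{HMW}, solved the Hessian equation
\[\chi_u^m\wedge\omega^{n-m}=\Phi.\]
Sz\'ekelyhidi \cite{S} and Zhang \cite{Z} extended their theorem to Hermitian manifolds.

In the Hodge-Riemann relations a power of one K\"ahler form may be replaced by a product of different ones, by Timorin \cite{T} and Dinh-Nguyen \cite{DN}. We consider the nonlinear counterpart. Let $2\leq m\leq n-1$ and $k=n-m$. Let $\omega_1,\cdots,\omega_k$ be Hermitian metrics and put
\[\nu=\omega_1\wedge\cdots\wedge\omega_k.\]
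Fix one more Hermitian metric $\omega$. A real $(1,1)$-form $\alpha$ is called \emph{admissible} if $\alpha^j\wedge\omega^{m-j}\wedge\nu>0$ for $j=1,\cdots,m$. This does not depend on $\omega$. The following conjecture goes back to Xiao \cite{X}; see \cite{Li} for related conjectures.

\begin{conjecture}\label{conj}
Let $\omega_1,\cdots,\omega_k$ be K\"ahler forms, $\chi$ a closed admissible form and $\Phi$ a volume form with $\int_X\Phi=\int_X\chi^m\wedge\nu$. Then there is $u\in C^\infty(X)$ such that $\chi_u$ is admissible and $\chi_u^m\wedge\nu=\Phi$.
\end{conjecture}

The theorems above cover the case of proportional $\omega_i$. In general the operator is not a symmetric function of the eigenvalues of $\chi_u$ with respect to any metric, and its cone of ellipticity changes shape from point to point. Fang and Ma \cite{FM} also treat equations whose coefficients are differential forms, but there the leading term is $\chi_u^n$ and $\chi_u$ is positive.

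We fall short of the full conjecture. We prove that in every dimension and degree it holds after a modification of $\Phi$ which is small both in support and in mass.

\begin{theorem}\label{theorem 1}
Let $\omega_1,\cdots,\omega_k$ be K\"ahler forms on $X$. There is a finite union $\Sigma\subset X$ of smooth real hypersurfaces with the following property. Let $\chi,\Phi$ be as in conjecture \ref{conj}, let $U$ be a neighborhood of $\Sigma$ and let $0<\epsilon<1$. Then there is $u\in C^\infty(X)$ such that $\chi_u$ is admissible on all of $X$ and
\[\chi_u^m\wedge\nu=\Phi\ \text{ on }X\setminus U,\qquad\chi_u^m\wedge\nu\geq(1-\epsilon)\Phi\ \text{ on }X.\]
In particular $\int_X|\chi_u^m\wedge\nu-\Phi|\leq2\epsilon\int_X\Phi$.
\end{theorem}

In the next two theorems $X$ is any compact connected complex manifold, and no form is assumed to be closed. Call a pair $(\chi,\Phi)$, with $\chi$ admissible, \emph{solvable} if there are $u\in C^\infty(X)$ and $b\in\R$ such that $\chi_u$ is admissible and
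\[\chi_u^m\wedge\nu=e^b\Phi.\]
In the situation of conjecture \ref{conj}, integration forces $b=0$.

\begin{theorem}\label{theorem 2}
For arbitrary Hermitian metrics $\omega_1,\cdots,\omega_k$, the solvable pairs are open and dense in the uniform topology. More precisely:
\begin{itemize}
\item[(1)] (Density) For every pair $(\chi,\Phi)$ and every $0<\epsilon<1$ there is a smooth function $0\leq f\leq\epsilon$ such that $((1-f)\chi,\Phi)$ is solvable.
\item[(2)] (Openness) Let $(\chi_0,\Phi_0)$ be solvable and $M>0$. There is $\epsilon>0$ such that $(\chi,\Phi)$ is solvable whenever
\[\sup_X|\chi-\chi_0|\leq\epsilon,\qquad\int_X|\Phi-\Phi_0|\leq\epsilon,\qquad\Phi\leq M\omega^n.\]
\end{itemize}
\end{theorem}

Part (2) puts no condition on the derivatives of $\chi$ and $\Phi$, so the implicit function theorem does not give it. It rests on the following estimate.

\begin{theorem}\label{theorem 3}
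There is $c_0>0$, depending only on $X,\omega,\omega_1,\cdots,\omega_k$, with the following property. Let $\sigma>0$, let $\chi-\sigma\omega$ and $\chi_u$ be admissible, and let $\chi_u^m\wedge\nu=\Phi$. If
\[0\leq u\leq c_0\sigma,\]
then every $C^r$ norm of $u$ is bounded in terms of the metrics, $\sigma$, and bounds for $\chi$, $\log(\Phi/\omega^n)$ and their derivatives.
\end{theorem}

\begin{remark}
Conjecture \ref{conj} thus holds for a set of volume forms which is dense in $L^1$ and open in the uniform topology. The full conjecture would follow if $c_0$ could be taken arbitrarily large. For proportional $\omega_i$ this is achieved in \cite{HMW,DK} by a refined concavity inequality that uses unitary invariance. We have no substitute for that inequality.
\end{remark}

\subsection{Outline}
The difficulty is the second order estimate. Differentiating the equation twice produces terms in which one derivative falls on $\nu$ and the other on $\chi_u$. These contain third derivatives of $u$. The good third order terms, on the other hand, are weighted by the linearized operator, which may be very degenerate.

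\textbf{Local part.} In section 3 we determine the linearized operator up to a bounded factor, uniformly on the whole G\aa rding cone. We then show that, along suitable paths in the level set of the equation, its derivative with respect to $\nu$ is bounded by the operator itself. For elementary symmetric functions, estimates like lemma \ref{lemma: roots} are classical, see \cite{LT}. The qualitative fact behind them, a description of the singular boundary points of derivative cones, is due to Renegar \cite{R}.

\textbf{Global part.} In section 4 we deduce that the squared norm of $\chi_u$ is a subsolution of a linear equation whose zeroth order coefficient depends only on the metrics. Any positive supersolution of that equation then bounds $\chi_u$. If $u$ has small oscillation, $u$ plus a constant is such a supersolution, and theorem \ref{theorem 3} follows.

A supersolution also exists once a large damping term is added to the equation, as in Krylov's theory of degenerate Bellman equations with a large discount factor \cite{K}. In section 5 we iterate the damped equation to imitate a small discount, and let the discount tend to zero as in ergodic control \cite{AL}. This gives theorem \ref{theorem 2}. Finally, no damping is needed inside small balls, which gives theorem \ref{theorem 1} in section 6.

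\subsection{Notations}
All functions and forms are smooth, and volume forms are strictly positive. Norms and volumes on $X$ are taken with respect to $\omega$. For a matrix, $|A|$ is the Hilbert-Schmidt norm. We write $\partial_B$ for the derivative of a polynomial in the direction $B$, extended complex linearly in $B$. In section 3, $x\lesssim y$ means $x\leq Cy$ with $C$ depending only on $n$ and the number $N$ in (\ref{pinching}), and $x\approx y$ means $x\lesssim y\lesssim x$.

\section{Preliminaries on G\aa rding cones}
A real homogeneous polynomial $Q$ of degree $d$ on the Hermitian $n\times n$ matrices is hyperbolic if $Q(I)>0$ and, for every $A$,
\[Q(A+tI)=Q(I)\prod_{i=1}^d(t+\mu_i(A))\]
with real numbers $\mu_1(A)\geq\cdots\geq\mu_d(A)$. We call these the $Q$-eigenvalues of $A$. They are continuous in $A$. The G\aa rding cone is $\Gamma=\{\mu_d>0\}$, with closure $\bar\Gamma=\{\mu_d\geq0\}$. We use the following facts from \cite{G,HL}.
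\begin{itemize}
\item[(G1)] $\Gamma$ is convex. In the definitions above $I$ may be replaced by any element of $\Gamma$, and the cone is unchanged.
\item[(G2)] For $B\in\Gamma$ the polynomial $\partial_BQ$ is hyperbolic and its cone contains $\Gamma$.
\item[(G3)] $\mu_i(A+B)\geq\mu_i(A)$ for all $i$, all $A$ and all $B\in\bar\Gamma$.
\item[(G4)] $Q^{1/d}$ is concave on $\bar\Gamma$. Hence $\partial_BQ(A)\geq d\,Q(A)^{1-1/d}Q(B)^{1/d}$ for $A\in\Gamma$, $B\in\bar\Gamma$.
\end{itemize}

\textbf{Mixed discriminants.} Let $G=(G_1,\cdots,G_k)$ be Hermitian matrices with
\begin{align}\label{pinching}
N^{-1}I\leq G_j\leq NI.
\end{align}
Put $P(A)=P_G(A)=\partial_{G_1}\cdots\partial_{G_k}\det(A)$. By (G2) this is hyperbolic of degree $m$, and its cone contains the positive definite matrices. From now on $\Gamma$ and $\mu_1,\cdots,\mu_m$ refer to $P$. We write
\[a^{ij}=\frac{\partial P}{\partial A_{ij}},\qquad a(B)=\sum_{i,j}a^{ij}B_{ij},\qquad\F=a(I),\qquad\ell(A)=\sum_{i=1}^m\mu_i(A).\]
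Here $\ell$ is a linear function of $A$. Like the determinant, $P$ is affine along every direction of rank one.

\textbf{On the manifold.} For a real $(1,1)$-form $\alpha$ put
\[P(\alpha)=\frac{n!}{m!}\frac{\alpha^m\wedge\nu}{\omega^n}.\]
In an $\omega$-unitary frame this is $P_G(A)$, where $A$ and $G_j$ are the matrices of $\alpha$ and $\omega_j$. Condition (\ref{pinching}) holds with one $N$ on all of $X$. A polynomial with real roots and positive leading coefficient has only negative roots exactly when all its coefficients are positive. So $\alpha$ is admissible if and only if $A\in\Gamma$ at every point.

We write $\Phi=\frac{m!}{n!}\psi\,\omega^n$, so that $\alpha^m\wedge\nu=\Phi$ reads $P(\alpha)=\psi$. Given an admissible $\alpha$, we denote by $a(\cdot)$ the derivative of $P$ at $\alpha$, and set
\[\F=a(\omega),\qquad Lv=a(\ddb v).\]
By homogeneity $a(\alpha)=mP(\alpha)$. By (G4),
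\begin{align}\label{margin}
a(\chi)\geq\sigma\F\qquad\text{if }\chi-\sigma\omega\text{ is admissible.}
\end{align}

\section{Some local results}
For a complex matrix $B$ put $\|B\|_a^2=a(BB^*)=\sum_{i,j,l}a^{ij}B_{il}\overline{B_{jl}}$. The aim of this section is the following proposition.

\begin{proposition}\label{proposition: local}
Let $A\in\Gamma$. Let $B$ be a complex matrix and $\dot G$ a $k$-tuple of complex matrices. Put
\[H=\frac{\partial^2}{\partial\zeta\partial\bar\zeta}\Big|_{\zeta=0}\log P_{G+\zeta\dot G+\bar\zeta\dot G^*}(A+\zeta B+\bar\zeta B^*).\]
Then $(a^{ij})$ is positive definite, $|\partial_{\dot G}P|\lesssim|\dot G|\,\F|A|$, and
\[P(A)\,H\lesssim|\dot G|\sqrt{\F}\,\|B\|_a+|\dot G|^2\F|A|.\]
\end{proposition}

The statement is invariant under unitary conjugation. We may therefore assume that $A$ is diagonal, with entries $\lambda_1\geq\cdots\geq\lambda_n$.

\subsection{The eigenvalues}
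The first step in the next proof is a weighted form of an inequality of Peyser \cite{P}.

\begin{lemma}\label{lemma: roots}
Let $\gamma=(nN^2)^{-k}$.
\begin{itemize}
\item[(1)] For every Hermitian $A$ and $i\leq m$, $\mu_i$ is a convex combination of $\lambda_i,\cdots,\lambda_{i+k}$ in which every weight is at least $\gamma$.
\item[(2)] If $A\in\bar\Gamma$, then $\lambda_m\geq0$, $|\lambda_i|\leq\gamma^{-1}\lambda_m$ for $i\geq m$, and $\gamma\lambda_i\leq\mu_i\leq\lambda_i$ for $i<m$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $Q=\partial_{G_1}\cdots\partial_{G_{j-1}}\det$. Let $x_1\geq\cdots\geq x_d$ be the $Q$-eigenvalues of $A$ and $y_1\geq\cdots\geq y_{d-1}$ its $\partial_{G_j}Q$-eigenvalues. By (G3) and (\ref{pinching}), the quotients $(x_i(A+sG_j)-x_i(A))/s$ lie in $[N^{-1},N]$ for $s>0$. Along a suitable sequence $s\to0$ they converge to numbers $w_i\in[N^{-1},N]$, and we get
\[\frac{\partial_{G_j}Q(A-tI)}{Q(A-tI)}=\sum_{i=1}^d\frac{w_i}{x_i-t}.\]
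Hence $x_i\geq y_i\geq x_{i+1}$. If $x_i>x_{i+1}$, then $y_i$ lies strictly between them and
\[\sum_{l\leq i}\frac{w_l}{x_l-y_i}=\sum_{l>i}\frac{w_l}{y_i-x_l}.\]
So each of $x_i-y_i$ and $y_i-x_{i+1}$ is at most $(n-1)N^2$ times the other. With $c=(nN^2)^{-1}$, in all cases
\begin{align}\label{middle}
x_i-y_i\geq c(x_i-x_{i+1}),\qquad y_i-x_{i+1}\geq c(x_i-x_{i+1}).
\end{align}
Applying this for $j=1,\cdots,k$ proves (1).

By (\ref{middle}) we also have $y_i-y_{i+1}\geq c(x_i-x_{i+2})$. After $k$ steps this gives
\[\mu_i-\mu_{i+1}\geq\gamma(\lambda_i-\lambda_{i+k+1})\qquad(i<m).\]
Now let $\mu_m\geq0$. The first two assertions of (2) and the bound $\mu_i\leq\lambda_i$ follow from (1). For $i<m$ we have $\lambda_{i+k+1}\leq\mu_{i+1}$ and $\mu_{i+1}\geq0$. Therefore
\[\lambda_i\leq\gamma^{-1}(\mu_i-\mu_{i+1})+\mu_{i+1}\leq\gamma^{-1}\mu_i.\qedhere\]
\end{proof}

For the rest of the section let $A\in\Gamma$, and put
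\[\tau=\lambda_m>0,\qquad\Pi=\lambda_1\cdots\lambda_{m-1},\qquad d_i=\max(\lambda_i,\tau),\qquad\beta_i=\frac{\Pi\tau^2}{d_i^2}.\]
We have $P(I)\approx1$, $P=P(I)\prod_i\mu_i$ and $\F=P\sum_i\mu_i^{-1}$. So the lemma gives $|\lambda_i|\lesssim d_i$ and
\begin{align}\label{sizes}
|A|\approx\mu_1\approx\ell(A),\qquad\F\approx\Pi,\qquad P\approx\F\mu_m.
\end{align}
The first of these also holds on $\bar\Gamma$. Since $\mu_m^m\leq\mu_1\mu_m^{m-1}\lesssim P$, we get
\begin{align}\label{trace}
P\lesssim P^{1/m}\F,\qquad|A|\lesssim P^{2-m}\F^{m-1}.
\end{align}

\subsection{The linearized operator}
We regard $P$ as a polynomial in $(G,A)$. Consider constant coefficient derivations
\begin{align}\label{derivation}
\D=\partial_{\dot G}+s\,\partial_I,\qquad|\dot G|\leq1,\quad s\in\C,\quad|s|\lesssim\tau,
\end{align}
where $\partial_I$ acts on $A$. On diagonal matrices put $R_i=P-\lambda_ia^{ii}$.

\begin{lemma}\label{lemma: upper}
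Let $\mathcal E$ be a product of zero, one or two derivations of the form (\ref{derivation}). Then at $(G,A)$, for all $i\neq j$,
\[|\mathcal EP|\lesssim\Pi\tau,\qquad|\mathcal Ea^{ii}|\lesssim\Pi,\qquad|\mathcal Ea^{ij}|\lesssim\sqrt{\beta_i\beta_j},\qquad|\mathcal ER_i|\lesssim d_i\beta_i.\]
\end{lemma}
\begin{proof}
The derivations are tangent to the locus where $A$ is diagonal. There each of the four functions is a sum of squarefree monomials in the $\lambda_l$, whose coefficients are universal polynomials in $G$. The monomials have degrees $m$, $m-1$, $m-1$ and $m$ respectively. Those of $R_i$ omit $\lambda_i$. Those of $a^{ij}$ omit $\lambda_i$ and $\lambda_j$, because the $(i,j)$ cofactor involves neither row $i$ nor column $j$.

A derivation either differentiates a coefficient or replaces a factor $\lambda_l$ by $s$, and $|\lambda_l|,|s|\lesssim d_l$. Finally, a product of $m-1$, $m$ or $m+1$ of the $d_l$ with distinct indices is at most $\Pi$, $\Pi\tau$ or $\Pi\tau^2$ respectively. The four bounds follow.
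\end{proof}

\begin{lemma}\label{lemma: lower}
For all $\xi\in\C^n$,
\[\sum_i\beta_i|\xi_i|^2\lesssim\sum_ia^{ii}|\xi_i|^2\lesssim a(\xi\xi^*).\]
\end{lemma}
\begin{proof}
\textbf{Claim:} if $|\xi|=1$ and $\xi_i=0$ for $i<j$, then $a(\xi\xi^*)\gtrsim\beta_j$.

Since $\beta_j=\beta_m$ for $j\geq m$, we may assume $j\leq m$. For $t\geq0$ let $A_t=A-t\xi\xi^*$. Its eigenvalues satisfy
\[\lambda_i(A_t)=\lambda_i\ \ (i<j),\qquad\lambda_{i+1}\leq\lambda_i(A_t)\leq\lambda_i\ \ (i<n),\qquad\lambda_n(A_t)\leq\lambda_j-t.\]
Lemma \ref{lemma: roots}(1) gives $\mu_m(A_t)\leq\lambda_j-\gamma t$, while $\mu_m(A_0)>0$. So there is $0<t\leq2\lambda_j/\gamma$ with $\mu_m(A_t)=-\gamma\tau/2$.

The matrix $A_t+\frac{\gamma\tau}{2}I$ lies in $\bar\Gamma$. For $i<m$ we have $\lambda_i(A_t)\geq\tau$, so lemma \ref{lemma: roots}(2) applied to this matrix gives
\[\mu_i(A_t)\geq\gamma\lambda_i(A_t)-\frac{\gamma\tau}{2}\geq\frac{\gamma}{2}\lambda_i(A_t).\]
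Consequently
\[-P(A_t)\gtrsim\tau\prod_{i<m}\lambda_i(A_t)\geq\frac{\Pi\tau^2}{\lambda_j}.\]
But $P(A_t)=P(A)-t\,a(\xi\xi^*)$, with $P(A)>0$ and $t\lesssim\lambda_j$. The claim follows.

Now consider the Hermitian form $q(x)=\sum_{i,j}a^{ij}x_i\bar x_j/\sqrt{\beta_i\beta_j}$. It is nonnegative, and its off-diagonal entries are bounded by lemma \ref{lemma: upper}. Let $|x|=1$, and let $x^{(j)}$ be obtained from $x$ by setting the first $j-1$ coordinates to zero. The claim gives $|x_j|^2\lesssim q(x^{(j)})$. Since the diagonal entries of $q$ are nonnegative,
\[|x_j|^2\lesssim q(x^{(j)})\lesssim q(x)+\sum_{i<j}|x_i|.\]
If $q(x)\leq1$, induction on $j$ gives $|x_j|\lesssim q(x)^{2^{-j}}$. As $|x|=1$, we conclude $q(x)\gtrsim1$. In other words
\[\sum_i\beta_i|\xi_i|^2\lesssim a(\xi\xi^*).\]
In particular $\beta_i\lesssim a^{ii}$, which is the first inequality. The off-diagonal part of $a(\xi\xi^*)$ has absolute value $\lesssim\sum_i\beta_i|\xi_i|^2\lesssim a(\xi\xi^*)$, which gives the second.
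\end{proof}

\subsection{Proof of proposition \ref{proposition: local}}
Positivity of $(a^{ij})$ is contained in lemma \ref{lemma: lower}. If $\dot G=0$, then $H\leq0$ by (G4). Otherwise we scale $(\dot G,B)$ so that $|\dot G|=1$. By lemma \ref{lemma: upper} and (\ref{sizes}),
\[|\partial_{\dot G}P|\lesssim\Pi\tau\lesssim\F|A|.\]
Put $s=-\partial_{\dot G}P/\F$, evaluated at $(G,A)$. Then $|s|\lesssim\tau$. The derivations $\D=\partial_{\dot G}+s\partial_I$ and $\bar\D=\partial_{\dot G^*}+\bar s\partial_I$ satisfy $\D P=\bar\D P=0$ at $(G,A)$. We show that
\begin{align}\label{key}
|\bar\D a^{ij}|\lesssim\sqrt{a^{ii}a^{jj}}\qquad\text{for all }i,j.
\end{align}
For $i\neq j$, and for $i=j>m$ where $\beta_i=\Pi$, this follows from lemmas \ref{lemma: upper} and \ref{lemma: lower}. For $i=j\leq m$ we have $\lambda_i=d_i$ and
\[0=\bar\D P=\bar s\,a^{ii}+\lambda_i\bar\D a^{ii}+\bar\D R_i.\]
Hence $|\bar\D a^{ii}|\lesssim a^{ii}+\beta_i\lesssim a^{ii}$, proving (\ref{key}).

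Let $B'=B-sI$. Then $H=(\D+\partial_{B'})(\bar\D+\partial_{B'^*})\log P$. Because $\D P=\bar\D P=0$ at our point,
\[PH=P\,\partial_{B'}\partial_{B'^*}\log P+2\operatorname{Re}\sum_{i,j}(\bar\D a^{ij})B'_{ij}+\D\bar\D P.\]
The first term is nonpositive by (G4). The last is $\lesssim\F|A|$ by lemma \ref{lemma: upper}. By (\ref{key}), and lemma \ref{lemma: lower} applied to the columns of $B'$, the middle term is
\[\lesssim\sqrt\F\Big(\sum_{i,j}a^{ii}|B'_{ij}|^2\Big)^{1/2}\lesssim\sqrt\F\,\|B'\|_a\leq\sqrt\F\,\|B\|_a+|s|\F.\]
Since $|s|\lesssim|A|$, the proposition follows.\qed

\section{The a priori estimates}
\subsection{The oscillation}
We need two standard facts on the linearized operator $L_0$ of a fixed admissible form. It is elliptic and has no zeroth order term. First, there is a smooth positive probability measure $\mathfrak m$ with $\int_XL_0u\,d\mathfrak m=0$ for all $u$ \cite{Gau}. Second, there is $C$ such that, for continuous $h\geq0$,
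\begin{align}\label{harnack}
L_0u\geq-h\quad\Longrightarrow\quad\|\max u-u\|_{L^1}\leq C\|h\|_{L^{2n}}.
\end{align}
This is the weak Harnack inequality \cite[Theorem 8.18]{GT} for the nonnegative function $\max u-u$, applied along a finite chain of balls that starts at one of its zeros.

The next lemma is B\l ocki's version of the Alexandrov-Bakelman-Pucci argument \cite{B}, see also \cite{S}.

\begin{lemma}\label{lemma: ABP}
Suppose that $\chi-\sigma\omega$ and $\chi_u$ are admissible and $P(\chi_u)\leq M$. For $0<\delta\leq\sigma$ there is a Borel set $E\subset X$ with
\[\vol(E)\geq c\,\delta^{2n}M^{-2n/m}\]
on which $u\leq\min u+\delta$ and $\ddb u\geq-\delta\omega$. Here $c>0$ depends only on the metrics. In particular
\begin{align}\label{osc}
\osc u\leq\delta+c^{-1}\delta^{-2n}M^{2n/m}\|\max u-u\|_{L^1}.
\end{align}
\end{lemma}
\begin{proof}
Take a coordinate ball $\{|z|\leq1\}$ centered at a minimum point of $u$, on which $\omega$ is uniformly comparable to the Euclidean metric. Choose a uniform $0<c_1\leq1$ with $c_1\ddb|z|^2\leq\omega$, and let $v=u+c_1\delta|z|^2$. Let $E$ be the set of points of the ball where $v\leq v(0)+c_1\delta$ and the real Hessian $D^2v$ is nonnegative. The two asserted inequalities hold on $E$.

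For $p\in\R^{2n}$ with $|p|<c_1\delta$, the function $v-p\cdot z$ is larger on the boundary than at $0$. Its minimum point is therefore interior, lies in $E$, and has $\nabla v=p$. The area formula gives $\int_E\det D^2v\geq c\,\delta^{2n}$.

On $E$ the form $\eta=\ddb v$ is nonnegative and $\chi_u\geq\chi-\delta\omega+\eta$. By (G3), (\ref{pinching}) and Maclaurin's inequality,
\[M\geq P(\chi_u)\geq P(\eta)\geq c(\det\eta)^{m/n}.\]
If $J$ denotes the complex structure, then on $E$
\[\det D^2v\leq\det(D^2v+J^tD^2vJ)\leq C(\det\eta)^2\leq CM^{2n/m}.\]
The lower bound for $\vol(E)$ follows. Finally $\max u-u\geq\osc u-\delta$ on $E$, which gives (\ref{osc}).
\end{proof}

\subsection{Second and higher derivatives}
Let $\theta,\eta$ be real $(1,1)$-forms and $\psi>0$. In this subsection we suppose that
\begin{align}\label{general}
\alpha=\theta-u\eta+\ddb u\ \text{ is admissible},\qquad P(\alpha)=\psi.
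\end{align}
Constants $C$ and $C_0$ depend only on the metrics. Constants $C'$ may also depend on $\sup|u|$ and on bounds for $\theta,\eta,\log\psi$ and their derivatives.

On real $(1,1)$-forms consider the scalar product $\langle A,B\rangle=\tr(AB)+K\ell(A)\ell(B)$, written in a unitary frame and extended complex bilinearly. By (\ref{sizes}) we can fix $K$, depending only on the metrics, such that
\begin{align}\label{positive}
\langle A,B\rangle\geq0\qquad\text{for }A\in\Gamma,\ B\geq0.
\end{align}
Put $S=\langle\alpha,\alpha\rangle$, which is comparable to $|\alpha|^2$, and $W=1+\sup|\nabla u|$.

\begin{lemma}\label{lemma: subsolution}
There is $C_0>0$ such that every solution of (\ref{general}) satisfies
\[LS\geq\big(2a(\eta)-C_0\F\big)S-C'W\F\sqrt S.\]
\end{lemma}
\begin{proof}
Fix a point. Take a chart from a finite atlas and compose it with a bounded linear map, so that $\omega$ has matrix $I$ at the point. After a further unitary change, at the point
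\[2\langle A,B\rangle=\sum_ph_pB_{pp}\qquad\text{for all }B,\]
where $0\leq h_p\leq C|A|$ by (\ref{positive}). Put
\[Y^2=\sum_{i,j,p,q}a^{ij}\,\partial_iA_{pq}\,\overline{\partial_jA_{pq}}.\]
Apply $L$ to $S$. The terms with one derivative on each factor $A$ contribute at least $2Y^2$. Those in which a derivative falls on the scalar product are estimated by the Cauchy-Schwarz inequality for $(a^{ij})$. We get
\begin{align}\label{eq1}
LS\geq\sum_ph_pLA_{pp}+2Y^2-C|A|\sqrt\F\,Y-C\F|A|^2.
\end{align}

Let $\Theta$ be the matrix of $\theta-u\eta$. Since $A_{ij}-\Theta_{ij}=u_{i\bar j}$,
\begin{align}
\partial_pA_{il}&=\partial_iA_{pl}+\partial_p\Theta_{il}-\partial_i\Theta_{pl},\label{eq2}\\
LA_{pp}&=a(\partial_p\partial_{\bar p}A)+L\Theta_{pp}-a(\partial_p\partial_{\bar p}\Theta).\label{eq3}
\end{align}
By (\ref{eq2}), $\|\partial_pA\|_a\leq Y+C'W\sqrt\F$. By (\ref{trace}), $P\leq C'\F$.

In the chart the equation reads $\log P_G(A)=\log(\psi\det\omega)$. Applying $P\,\partial_p\partial_{\bar p}$ gives
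\[a(\partial_p\partial_{\bar p}A)+\partial_{\partial_p\partial_{\bar p}G}P+PH=P\,\partial_p\partial_{\bar p}\log(\psi\det\omega),\]
where $H$ is as in proposition \ref{proposition: local} with $\dot G=\partial_pG$ and $B=\partial_pA$. That proposition yields
\begin{align}\label{eq4}
a(\partial_p\partial_{\bar p}A)\geq-C\sqrt\F\,Y-C\F|A|-C'W\F.
\end{align}

In the last two terms of (\ref{eq3}) we separate the second derivatives of $u$:
\[\sum_ph_p\big(L\Theta_{pp}-a(\partial_p\partial_{\bar p}\Theta)\big)\geq a(\eta)\sum_ph_pu_{p\bar p}-Lu\sum_ph_p\eta_{pp}-C'W\F|A|.\]
Here $\sum_ph_pu_{p\bar p}=2S-2\langle A,\Theta\rangle$ and $|Lu|=|mP-a(\Theta)|\leq C'\F$. So the right side is at least $2a(\eta)S-C'W\F|A|$. Together with (\ref{eq1}), (\ref{eq3}) and (\ref{eq4}) this gives
\[LS\geq2a(\eta)S+2Y^2-C|A|\sqrt\F\,Y-C\F|A|^2-C'W\F|A|.\]
The term linear in $Y$ is absorbed by $2Y^2$ at the cost of $C\F|A|^2$.
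\end{proof}

The constant $C_0$ is fixed from now on.

\begin{proposition}\label{proposition: estimate}
Let $u$ solve (\ref{general}). Suppose that there are $R\geq1$ and a function $w$ with $R^{-1}\leq w\leq R$ and
\[Lw\leq\big(2a(\eta)-(C_0+1)\F\big)w+R.\]
Then every $C^r$ norm of $u$ is bounded by a constant $C'$, which now also depends on $R$ and $r$.
\end{proposition}
\begin{proof}
Let $x$ be a maximum point of $S/w$. Then $\max S\leq R^2S(x)$, and $LS\leq(S/w)Lw$ at $x$. By lemma \ref{lemma: subsolution}, at $x$
\[\F S\leq C'W\F\sqrt S+R^2S.\]
If $\F(x)\leq2R^2$, then $S(x)\leq C'$ by (\ref{trace}). Otherwise $\sqrt{S(x)}\leq C'W$. In both cases $\sup|\ddb u|\leq C'W$.

The interior gradient estimate for the Laplacian of $\omega$ on balls of radius $\rho\leq1$ now gives
\[W\leq1+C\big(\rho^{-1}\sup|u|+\rho\sup|\ddb u|\big)\leq C'\rho^{-1}+C'\rho W.\]
Taking $\rho$ small bounds $W$, hence also $|\alpha|$.

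Since $P(\alpha)$ is bounded below, $\alpha$ takes values in a fixed compact subset of the bundle of G\aa rding cones. On each ball of a fixed small radius its matrix therefore lies in one compact convex set, on which all the functions $\log P_{G(z)}$ are concave and uniformly elliptic. The form $\theta-u\eta$ is bounded in $C^1$. Under these conditions the complex Evans-Krylov theorem \cite[Theorem 1.2]{TWWY} bounds the second derivatives of $u$ in a H\"older norm. Schauder estimates give the higher derivatives.
\end{proof}

\subsection{Proof of theorem \ref{theorem 3}}
Let $c_0=1/(2C_0+2)$ and $w=u+c_0\sigma$. Then $c_0\sigma\leq w\leq\sigma/(C_0+1)$. By (\ref{margin}),
\[Lw=m\psi-a(\chi)\leq m\psi-\sigma\F\leq m\psi-(C_0+1)\F w.\]
Apply proposition \ref{proposition: estimate} with $\theta=\chi$ and $\eta=0$.\qed

\section{Proof of theorem \ref{theorem 2}}
\subsection{The damped equation}
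Fix an admissible form $\chi$ and a function $\psi>0$. Choose $\sigma>0$ such that $\chi-\sigma\omega$ is admissible and $\sigma\chi\leq\omega$. By (G1), for every real $(1,1)$-form $\beta$ there is a unique function $T(\beta)$ such that
\[\beta-T(\beta)\chi\ \text{ is admissible},\qquad P\big(\beta-T(\beta)\chi\big)=\psi.\]
The following pointwise properties are immediate from the definition and (G3).
\begin{itemize}
\item $T(\beta+s\chi)=T(\beta)+s$.
\item $T(\beta')\geq T(\beta)$ if $\beta'-\beta\in\bar\Gamma$.
\item $T(\beta)\geq0$ if and only if $\beta$ is admissible and $P(\beta)\geq\psi$.
\item $T(\chi)=1-(\psi/P(\chi))^{1/m}<1$.
\end{itemize}

\begin{proposition}\label{proposition: damped}
Let $\varphi\geq0$ and $w>0$ be functions with
\begin{align}\label{damping}
\ddb w\leq(\sigma\varphi-C_0-1)\,w\,\omega.
\end{align}
Put $\mathcal N(u)=T(\chi_u)-\varphi u$.
\begin{itemize}
\item[(1)] If $\mathcal N(v)\geq\mathcal N(u)-\delta$ for a constant $\delta\geq0$, then $v-u\leq\delta w/(\sigma\min w)$.
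\item[(2)] For every $g\in C^\infty(X)$ the equation $\mathcal N(u)=g$ has a smooth solution.
\end{itemize}
\end{proposition}
\begin{proof}
(1) Let $q=\max(v-u)/w$. We may assume $q>0$. At a maximum point $qw=v-u$ and
\[\chi_v\leq\chi_u+q\ddb w\leq\chi_u+\varphi(v-u)\sigma\omega-qw\,\omega.\]
Since $\chi-\sigma\omega$ and $\omega-\sigma\chi$ lie in $\bar\Gamma$, at this point
\[T(\chi_v)\leq T(\chi_u)+\varphi(v-u)-\sigma qw.\]
Hence $\sigma qw\leq\delta$ there, which proves (1).

(2) We use the continuity method with $g_t=(1-t)T(\chi)+tg$. For $t=0$ the solution is $u=0$. The equation $\mathcal N(u)=g_t$ is (\ref{general}) with $\theta=(1-g_t)\chi$ and $\eta=\varphi\chi$. At any solution, (\ref{margin}) and (\ref{damping}) give $a(\eta)\geq0$ and
\begin{align}\label{super}
Lw\leq\big(a(\eta)-(C_0+1)\F\big)w.
\end{align}
So $w$ is a positive strict supersolution of the linearized operator $L-a(\eta)$. By the maximum principle this operator is injective. It has index zero, so it is invertible on H\"older spaces, and the set of solvable $t$ is open.

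Comparing $u$ with $0$ by (1) bounds $\sup|u|$ uniformly in $t$. By (\ref{super}) and proposition \ref{proposition: estimate} all derivatives of $u$ are then bounded, and the set of solvable $t$ is closed.
\end{proof}

\subsection{Density}
Fix a constant $\Lambda\geq1$ with $\sigma\Lambda\geq C_0+1$. Then (\ref{damping}) holds with $\varphi=\Lambda$ and $w=1$. Choose $0<\rho<1$ with $T(\chi)\leq1-3\rho$, and let $0<\kappa\leq\rho$. In this subsection the constants $C$ may depend on $\chi$ and $\psi$, but not on $\kappa$.

Put $u_0=0$. By proposition \ref{proposition: damped} there are smooth functions $u_j$ with
\[T(\chi_{u_{j+1}})=\Lambda u_{j+1}-(\Lambda-\kappa)u_j.\]
Subtract two consecutive equations and evaluate at the extreme points of $u_{j+1}-u_j$. Monotonicity of $T$ gives
\[\sup|u_{j+1}-u_j|\leq(1-\kappa/\Lambda)\sup|u_j-u_{j-1}|.\]
So for large $j$ the smooth functions $u=u_j$ and $t=T(\chi_u)$ satisfy
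\begin{align}\label{discount}
|t-\kappa u|\leq\kappa.
\end{align}
At a maximum point of $u$ we have $t\leq T(\chi)$, and at a minimum point $t\geq T(\chi)$. By (\ref{discount}), $\min T(\chi)-2\kappa\leq t\leq\max T(\chi)+2\kappa$ everywhere. Thus
\[\rho\leq1-t\leq C.\]

The form $\alpha=(1-t)\chi+\ddb u$ is admissible and $P(\alpha)=\psi$. Let $a_0$ and $L_0$ be the linearization at $\chi$. By (G4) we have $a_0(\alpha)\geq0$, so $L_0u\geq-C$. By (\ref{harnack}), $\|\max u-u\|_{L^1}\leq C$. Since $(1-t)\chi-\rho\sigma\omega$ is admissible, (\ref{osc}) applies with $\delta=\rho\sigma$ and gives $\osc u\leq C$. By (\ref{discount}) again,
\[\osc t\leq C\kappa.\]
Let $s=\max(1-t)\geq\rho$ and define $f$ by $1-t=s(1-f)$. Then $0\leq f\leq C\kappa$. The form
\[\alpha/s=(1-f)\chi+\ddb(u/s)\]
is admissible and $P(\alpha/s)=s^{-m}\psi$. Taking $\kappa$ small proves part (1).

\subsection{Openness}
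Let $(u_0,b_0)$ solve the equation for $(\chi_0,\Phi_0)$. Add $\ddb u_0$ to both $\chi_0$ and $\chi$, and multiply both volume forms by $e^{b_0}$. After changing $M$ and $\epsilon$ by fixed amounts and factors, we may assume
\begin{align}\label{close}
P(\chi_0)=\psi_0,\quad|\chi-\chi_0|\leq\epsilon,\quad\|\psi-\psi_0\|_{L^1}\leq\epsilon,\quad\psi,\psi_0\leq M.
\end{align}
Choose $\sigma>0$ with $\chi_0-2\sigma\omega$ admissible. Then $\chi-\sigma\omega$ is admissible for $\epsilon\leq\sigma$.

\textbf{Claim:} for solutions $(u,b)$ with data satisfying (\ref{close}), $b$ and $\osc u$ tend to zero uniformly as $\epsilon\to0$.

\begin{proof}
The constants here depend only on $\chi_0$, $M$ and the metrics. Let $a_0$ and $L_0$ be the linearization at $\chi_0$, and let $g=(\psi/\psi_0)^{1/m}$. Then $0<g\leq C$ and $\|g-1\|_{L^1}\leq C\epsilon$. By (G4), $a_0(\chi_u)\geq m\psi_0e^{b/m}g$. Hence
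\begin{align}\label{linear}
L_0u\geq m\psi_0\big(e^{b/m}g-1\big)-C\epsilon.
\end{align}
Integration against $\mathfrak m$ gives $b\leq C\epsilon$. So $P(\chi_u)\leq2M$ for small $\epsilon$.

Apply lemma \ref{lemma: ABP} with $\delta=\epsilon^{1/(4n)}$. The set $E$ has volume at least $\epsilon^{1/2}/C$, so it contains a point where $\psi\leq\psi_0+C\epsilon^{1/2}$. At this point $\chi_u\geq\chi_0-2\delta\omega$, and therefore $e^b\psi\geq(1-C\delta)\psi_0$. This gives $b\geq-C\delta$.

Now (\ref{linear}) implies $L_0u\geq-C\delta-C|g-1|$. Since $\|g-1\|_{L^{2n}}\leq C\delta$, (\ref{harnack}) gives $\|\max u-u\|_{L^1}\leq C\delta$. Finally (\ref{osc}), with $\delta^{1/(4n)}$ in place of $\delta$, gives $\osc u\leq\delta^{1/(4n)}+C\delta^{1/2}$.
\end{proof}

Fix $\epsilon$ so small that the claim gives $|b|\leq1$ and $\osc u\leq c_0\sigma$. Join $(\chi_0,\psi_0)$ to $(\chi,\psi)$ by a segment. All of its points satisfy (\ref{close}).

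The solvable points of the segment form a closed set, by theorem \ref{theorem 3} applied to $u-\min u$. They also form an open set. Indeed, the linearization $(v,c)\mapsto Lv-cP(\chi_u)$, with $v$ taken modulo constants, has index zero on H\"older spaces. It is injective: evaluation at the extreme points of $v$ gives $c=0$, and then $v$ is constant by the strong maximum principle. So $(\chi,\psi)$ is solvable, which proves part (2).\qed

\section{Proof of theorem \ref{theorem 1}}
\textbf{The set $\Sigma$.} Each point of $X$ is the center of a coordinate ball $B$ such that a neighborhood of $\bar B$ carries a positive function $w_B$ with
\begin{align}\label{ball}
\ddb w_B<-(C_0+1)\,w_B\,\omega.
\end{align}
Indeed, take $w_B=1-C|z|^2$ with $C$ large, and shrink the ball. Cover $X$ by finitely many such open balls $B_1,\cdots,B_r$, and put
\[\Sigma=\partial B_1\cup\cdots\cup\partial B_r.\]
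This choice involves neither $\chi$ nor $\Phi$.

Given $U$, choose a smooth function $0\leq\phi\leq1$ which is supported in $U$ and positive on $\Sigma$. Its zero set $Z$ does not meet any $\partial B_j$. So the sets
\[Z_j=(Z\cap B_j)\setminus\bigcup_{i<j}B_i\]
are compact and disjoint, and they cover $Z$. Take a positive function $w$ on $X$ which equals $w_{B_j}$ near $Z_j$ for each $j$. It satisfies (\ref{ball}) on a neighborhood of $Z$, and $\phi$ has a positive lower bound outside that neighborhood. Hence (\ref{damping}) holds with $\varphi=\Lambda\phi$ for a large constant $\Lambda$.

\textbf{A subsolution.} Let $V=\int_X\Phi$ and $\tilde\Phi=(1-\epsilon\phi)\Phi$. Then $\int_X\tilde\Phi<V$. Choose $\delta>0$ with $\int_X\tilde\Phi\leq(1-m\delta)V$. By theorem \ref{theorem 2}(1) there are $0\leq f\leq\delta$, $v$ and $b$ such that $\alpha=\chi_v-f\chi$ is admissible and $\alpha^m\wedge\nu=e^b\tilde\Phi$.

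The form $\chi_v=\alpha+f\chi$ is then admissible too. By (G1) the polynomial $s\mapsto P(\alpha+s\chi)$ has only negative roots, so it is increasing and convex for $s\geq0$. Therefore
\[0\leq\chi_v^m\wedge\nu-e^b\tilde\Phi\leq m\delta\,\chi_v^{m-1}\wedge\chi\wedge\nu.\]
Since $\chi$ and $\nu$ are closed, integration gives $V-e^b\int_X\tilde\Phi\leq m\delta V$. By the choice of $\delta$ we get $e^b\geq1$. Thus
\[\chi_v^m\wedge\nu\geq\tilde\Phi.\]

\textbf{The solution.} Define $T$ using $\chi$ and $\tilde\Phi$. We have just shown that $T(\chi_v)\geq0$. By proposition \ref{proposition: damped}(2) there is a smooth $u$ with $\mathcal N(u)=-\varphi v$, that is,
\[T(\chi_u)=\varphi\,(u-v).\]
Since $\mathcal N(v)\geq-\varphi v=\mathcal N(u)$, proposition \ref{proposition: damped}(1) gives $v\leq u$. So $T(\chi_u)\geq0$ on $X$, with equality outside $U$. In other words $\chi_u$ is admissible,
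\[\chi_u^m\wedge\nu\geq\tilde\Phi\geq(1-\epsilon)\Phi\ \text{ on }X,\qquad\chi_u^m\wedge\nu=\tilde\Phi=\Phi\ \text{ on }X\setminus U.\]
Finally $\chi_u^m\wedge\nu-\Phi$ has integral zero and its negative part is at most $\epsilon\Phi$. This gives the $L^1$ bound.\qed

\end{document}
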